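\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\widetilde{Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\br}[2]{\langle #1\vert #2\rangle}
\begin{document}
\title[Shifted strips of arbitrary width]{Shifted strips of arbitrary width:
enumeration, minimal recurrences and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
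Let $g_{n,k}$ be the number of standard Young tableaux of the shifted strip with
$n$ rows of length $k$. For fixed $k$ these numbers are known to satisfy a linear
recurrence, which Hardin guessed for $k\le 7$ and Sun proved for $k=4,5$. For all
$n$ and $k$ we express $g_{n,k}$ as a positively weighted sum of $n$-th powers of
cyclotomic numbers, and we give a Pfaffian formula for strips with arbitrary head
and tail. As applications we determine the minimal recurrence for every width, and
we show that its dominant term begins to approximate $g_{n,k}$ in a window of size
$k$ around $n=2\pi^{-2}k\log k$, with an explicit correction inside the window. We
also prove that $g_{n,k}$ is P-recursive in $k$ for every fixed number of rows.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Standard Young tableaux of ordinary and shifted shapes are counted by product
formulas, but little of this survives when a shape is truncated; see
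\cite{AKR,AR,Panova}. A natural truncated shape is the \emph{shifted strip}, which
has $n$ rows of $k$ boxes, each row beginning one column to the right of the row
above it. It runs across the direction of the diagonal strips counted by
Baryshnikov and Romik \cite{BR}. The number $g_{n,k}$ of its standard tableaux also
counts the $n\times k$ arrays of $1,\ldots,nk$ that increase along rows, columns,
diagonals and downward antidiagonals. In this form Hardin \cite{OEIS} found
empirical recurrences in $n$, of orders $2,3,5,9$ for $k=4,5,6,7$. Sun \cite{Sun}
proved the first two of them. For general $k$ the following is known.

\begin{theorem}[\cite{VL,Chan}]\label{T:old}
For every $k\ge2$ the sequence $(g_{n,k})_{n\ge1}$ satisfies a linear recurrence
with constant coefficients.
\end{theorem}

The proof in \cite{VL} constructs a recurrence for each given $k$, and \cite{Chan}
also describes the form of the asymptotics. To our knowledge the characteristic
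roots, the minimal order and the asymptotic constants have not been determined for
general $k$. We determine them here. The shapes and polynomials in the statements
below are defined in subsections~\ref{ss:Q} and~\ref{ss:strips}.

\subsection{Our main results}
Fix $k\ge2$ and let $\Omega_k=\{x\in\mathbb C: x^{2k}=(-1)^{k-1}\}$. A
\emph{selection} is a subset $S\subset\Omega_k$ that contains exactly one element
of each pair $\{x,-x\}$. The product of the elements of a selection is $\pm1$, and
we call $S$ \emph{even} if it is $1$. Let $\mathcal S_k$ be the set of the $2^{k-1}$
even selections, and put
\begin{equation}\label{E:w}
w(S)=2^{(1-k)/2}\,k^{-k/2}\prod_{\{x,y\}\subset S}\lvert x-y\rvert>0,
\qquad e_1(S)=\sum_{x\in S}x .
\end{equation}
Our first result counts the tableaux of a shifted strip whose two ends are cut
along arbitrary strict partitions.

\begin{theorem}\label{T:main}
Let $\lambda/d/\mu$ be a skew shifted strip of width $k$, with
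$N=dk+\lvert\lambda\rvert-\lvert\mu\rvert$ boxes. Its number of standard tableaux is
\begin{equation}\label{E:main}
g^{\lambda/d/\mu}=2^{\,d-N-\ell(\mu)}\sum_{S\in\mathcal S_k}
w(S)\,e_1(S)^N\,\Q_\mu(S)\,\overline{\Q_\lambda(S)} .
\end{equation}
\end{theorem}

The Pfaffians $\Q_\lambda$ and $\Q_\mu$ have order at most $k$, however long the
strip is. For $\lambda=\mu=\varnothing$ they disappear.

\begin{corollary}\label{C:main}
Put $\theta(S)=2^{1-k}e_1(S)^k$. For all $n\ge1$ and $k\ge2$,
\begin{equation}\label{E:gnk}
g_{n,k}=\sum_{S\in\mathcal S_k}w(S)\,\theta(S)^n .
\end{equation}
For fixed $k$ and $n\to\infty$ one has $g_{n,k}\sim\gamma_k\theta_k^{\,n}$, where
\[
\theta_k=\frac{2^{1-k}}{\sin^k(\pi/2k)},\qquad
\gamma_k=2^{(1-k)/2}\,k^{1-k/2}\prod_{j=1}^{k-1}\Bigl(2\sin\frac{\pi j}{2k}\Bigr)^{k-j}.
\]
\end{corollary}

Since the weights are positive, no root can cancel in (\ref{E:gnk}). This lets us
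find the shortest recurrence in Theorem~\ref{T:old}. For odd $r$, let $s_r$ be the
number of distinct sums of subsets of the $r$-th roots of unity. Call such a sum
\emph{rigid} if the sizes of all subsets with that sum have the same parity, and
let $t_r$ be the number of rigid sums.

\begin{theorem}\label{T:rec}
The characteristic polynomial of the minimal constant coefficient recurrence of
$(g_{n,k})_{n\ge1}$ is $\prod_\theta(z-\theta)$, where $\theta$ runs over the
distinct nonzero values $\theta(S)$, $S\in\mathcal S_k$. Let $\ord(k)$ be its
degree. If $k$ is a power of $2$, then $\ord(k)=2^{k-1}/k$. Otherwise let $r$ be
the product of the distinct odd primes dividing $k$. Then
\begin{equation}\label{E:ord}
\ord(k)=\frac1k\Bigl(s_r^{\,k/r}-\tfrac12\,t_r^{\,k/r}-1\Bigr).
\end{equation}
For an odd prime $p$ one has $s_p=2^p-1$ and $t_p=2^p-2$.
\end{theorem}

Proposition~\ref{P:pq} evaluates $s_r$ and $t_r$ when $r$ is a product of two
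primes. When $k$ has three or more odd prime factors, (\ref{E:ord}) still holds,
but we have no closed form for these two numbers. The first orders are as follows.
\[
\begin{array}{c|ccccccccccccccc}
k&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
\ord(k)&1&1&2&3&5&9&16&26&51&93&146&315&585&731&2048
\end{array}
\]

We next let both dimensions of the strip grow.

\begin{theorem}\label{T:unif}
Fix $C>0$. As $k\to\infty$, uniformly for $n\ge 2\pi^{-2}k\log k-Ck$,
\begin{equation}\label{E:unif}
g_{n,k}=(1+o(1))\,\gamma_k\,\theta_k^{\,n}\,
\exp\Bigl(\frac{4k^2}{\pi^2}\,e^{-\pi^2n/k}\Bigr).
\end{equation}
\end{theorem}

In this range, therefore, $g_{n,k}\sim\gamma_k\theta_k^{\,n}$ holds if and only if
$n/k-2\pi^{-2}\log k\to\infty$.

Our last result concerns a fixed number of rows. A recurrence in $k$ is known for
three rows \cite{Sun}, and Kauers and Koutschan \cite{KK} conjectured recurrences
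for four and five rows. We prove that one always exists, although we do not verify
the particular recurrences of \cite{KK}.

\begin{theorem}\label{T:Prec}
For every $n\ge1$ the sequence $(g_{n,k})_{k\ge2}$ is P-recursive, that is, it
satisfies a linear recurrence with polynomial coefficients.
\end{theorem}

\begin{remark}\label{R:credit}
The spectrum behind Theorem~\ref{T:main} is known in two other settings. Up to edge
multiplicities, the graph $\Gamma_k$ of subsection~\ref{ss:strips} describes the
quantum Chevalley formula of the Lagrangian Grassmannian $LG(k-1,2k-2)$ \cite{KT},
and shifted strips index its quantum Schubert classes \cite{BCP}. Cheong
\cite{Cheong} diagonalized this quantum cohomology ring by evaluating
$\Q$-polynomials at roots of unity (see also \cite{CCH,CH}), and (\ref{E:main})
should be regarded as an explicit enumerative form of his Vafa--Intriligator
formula. The graph $\Gamma_k$ is also the transition graph of the totally
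asymmetric exclusion process with open boundaries, whose connection with shifted
strips is due to Dal Zovo \cite{DZ}. The corresponding spin chain has been solved
by free fermions \cite{BW,Laz}, and we use the same method. We give a complete
proof of (\ref{E:main}) because the applications depend on the exact weights
(\ref{E:w}). The application to $g_{n,k}$, and Theorems~\ref{T:rec}--\ref{T:Prec},
appear to be new.
\end{remark}

\subsection{Paper outline}
Subsections~\ref{ss:Q} and~\ref{ss:strips} contain the definitions and translate
tableaux into walks. Section~\ref{S:proof} proves Theorem~\ref{T:main} and
Corollary~\ref{C:main}. Section~\ref{S:app} proves Theorems~\ref{T:rec},
\ref{T:unif} and~\ref{T:Prec}.

\subsection{Strict partitions and Pfaffians}\label{ss:Q}
\begin{itemize}
\item A \emph{strict partition} $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ has
length $\ell(\lambda)=\ell$ and size $\lvert\lambda\rvert=\sum\lambda_i$. We write
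$\mathcal D_k$ for the set of strict partitions with all parts at most $k-1$.
\item For a finite set $S\subset\mathbb C$, the elementary symmetric functions
$e_j=e_j(S)$ are given by $E(t)=\sum_je_jt^j=\prod_{x\in S}(1+xt)$.
\item The \emph{$\Q$-polynomials} of Pragacz and Ratajski \cite{PR} are
\[
\Q_{r,s}=e_re_s+2\sum_{i=1}^s(-1)^ie_{r+i}e_{s-i},\qquad
\Q_\lambda=\Pf\bigl[\Q_{\lambda_i,\lambda_j}\bigr]_{i<j},\qquad \Q_\varnothing=1,
\]
where a part $0$ is appended to $\lambda$ if $\ell(\lambda)$ is odd.
\end{itemize}

\subsection{Skew shifted strips}\label{ss:strips}
We use matrix coordinates. The \emph{infinite shifted strip} of width $k$ is
\[
Z_k=\{(i,j)\in\mathbb Z^2:\ i\le j\le i+k-1\},
\]
partially ordered so that each box precedes its right and lower neighbours.

\begin{definition}[skew shifted strip]
For $\lambda\in\mathcal D_k$ and $d\in\mathbb Z$, let $\lambda[d]\subset Z_k$
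consist of all rows $i\le d$ together with the first $\lambda_s$ boxes of row
$d+s$, for $1\le s\le\ell(\lambda)$. If $\mu[0]\subseteq\lambda[d]$, the \emph{skew
shifted strip} $\lambda/d/\mu$ is $\lambda[d]\setminus\mu[0]$. A \emph{standard
tableau} of this shape is a bijective filling by $1,\ldots,N$ that increases along
rows and columns, and $g^{\lambda/d/\mu}$ is the number of such fillings.
\end{definition}

In particular $g_{n,k}=g^{\varnothing/n/\varnothing}$.

\begin{definition}[the graph $\Gamma_k$]
The directed graph $\Gamma_k$ has vertex set $\mathcal D_k$ and three kinds of
edges. An \emph{entry} adds a part $1$ that is not yet present. A \emph{hop}
replaces a part $j\le k-2$ by $j+1$ if $j+1$ is not a part. An \emph{exit} deletes
a part $k-1$.
\end{definition}

The following correspondence is that of \cite{DZ}.

\begin{lemma}\label{L:walk}
The standard tableaux of shape $\lambda/d/\mu$ are in bijection with the walks of
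length $N=dk+\lvert\lambda\rvert-\lvert\mu\rvert$ from $\mu$ to $\lambda$ in
$\Gamma_k$. Each such walk has $d$ exits and $d+\ell(\lambda)-\ell(\mu)$ entries.
\end{lemma}

\begin{proof}
A set consisting of the first $r_i$ boxes of each row $i$ is an order ideal of
$Z_k$ exactly when $r_i\ge\min(r_{i+1}+1,k)$ for all $i$ with $r_{i+1}\ge1$. So the
ideals between $\mu[0]$ and $\lambda[d]$ have the form $\nu[c]$, and a standard
tableau is a saturated chain of them. A box added to $\nu[c]$ starts a row,
lengthens a row without completing it, or completes row $c+1$. These are the
entries, hops and exits at $\nu$, and only an exit increases $c$. A walk from $\mu$
to $\lambda$ thus lifts uniquely to a chain from $\mu[0]$ to some $\lambda[d']$,
where $d'$ is its number of exits. Counting boxes gives $d'=d$, and counting parts
gives the number of entries.
\end{proof}

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:main}}\label{S:proof}

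The proof has three steps. We first give the entries and exits of $\Gamma_k$ the
weight $2^{-1/2}$, which turns its adjacency matrix into a normal operator with an
orthonormal eigenbasis indexed by $\mathcal S_k$. We then compute the coordinate of
each eigenvector at the empty partition, which produces $w(S)$. Finally we obtain
the remaining coordinates as Pfaffians.

\subsection{From walks to a normal operator}
Let $\mathcal F$ be the exterior algebra of $\mathbb C^k$ with its standard
Hermitian product, and let $\mathcal F^+$ be its even part. Let $\ket0$ be the unit
of $\mathcal F$, and let $a_j^*,a_j$ $(0\le j\le k-1)$ be the creation and
annihilation operators. With $\{A,B\}=AB+BA$, they satisfy $\{a_i,a_j\}=0$,
$\{a_i,a_j^*\}=\delta_{ij}$ and $a_j\ket0=0$. Define $b_m$ for $m\in\mathbb Z$ by
\[
b_0=\frac{a_0+a_0^*}{\sqrt2},\qquad b_k=\frac{a_0-a_0^*}{\sqrt2},\qquad
b_j=a_j^*,\quad b_{-j}=(-1)^ja_j\quad(1\le j\le k-1),
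\]
and by $b_{m+2k}=(-1)^{k-1}b_m$. Then
\begin{equation}\label{E:b}
b_m^*=(-1)^mb_{-m},\qquad
\{b_m,b_{m'}^*\}=\delta_{mm'}\ \text{ if }\lvert m-m'\rvert<2k,\qquad
(b_0+b_k)\ket0=0 .
\end{equation}
Note that $(\sqrt2\,b_0)^2=1$. The vectors
\[
\ket\lambda=b_{\lambda_1}\cdots b_{\lambda_\ell}(\sqrt2\,b_0)^{\ell}\ket0
\qquad(\lambda\in\mathcal D_k,\ \ell=\ell(\lambda))
\]
form an orthonormal basis of $\mathcal F^+$. We put
$H=\sum_{j=0}^{k-1}b_{j+1}b_j^*$.

\begin{lemma}\label{L:H}
We have $g^{\lambda/d/\mu}=2^{\,d+(\ell(\lambda)-\ell(\mu))/2}\bra\lambda H^N\ket\mu$.
\end{lemma}

\begin{proof}
We apply each term of $H$ to $\ket\nu$. For $1\le j\le k-2$ the term
$a_{j+1}^*a_j$ performs the hop from $j$ to $j+1$, and gives $0$ if that hop is
impossible. The term $b_1b_0$ commutes with $b_2,\ldots,b_{k-1}$. It kills
$\ket\nu$ if $1$ is a part, and otherwise gives $2^{-1/2}\ket{\nu\cup1}$. The term
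$b_ka_{k-1}$ kills $\ket\nu$ unless $\nu=(k-1,\rho)$. In that case, with
$\ell=\ell(\rho)$, it gives
\[
b_k\,b_{\rho_1}\cdots b_{\rho_\ell}(\sqrt2\,b_0)^{\ell+1}\ket0
=-\,b_{\rho_1}\cdots b_{\rho_\ell}(\sqrt2\,b_0)^{\ell+1}b_k\ket0
=2^{-1/2}\ket\rho ,
\]
because $b_k\ket0=-b_0\ket0$. Hence $H$ is the adjacency operator of $\Gamma_k$
with weight $2^{-1/2}$ on entries and exits, and Lemma~\ref{L:walk} applies.
\end{proof}

For $x\in\Omega_k$ the operator $x^{-m}b_m$ depends only on $m$ modulo $2k$. Put
\begin{equation}\label{E:c}
c(x)=\frac1{\sqrt{2k}}\sum_{m=-k}^{k-1}x^{-m}b_m,\qquad\text{so that}\qquad
b_m=\frac1{\sqrt{2k}}\sum_{x\in\Omega_k}x^mc(x).
\end{equation}
By (\ref{E:b}) we have $c(x)^*=c(-x)$ and $\{c(x),c(y)^*\}=\delta_{xy}$. For any
selection $S$, the $k$ operators $c(x)$, $x\in S$, therefore obey the same
relations as $a_0,\ldots,a_{k-1}$. As $\dim\mathcal F=2^k$, their common kernel is
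a line. Let $v_S$ be a unit vector on that line. The line is stable under the
parity operator, so $v_S$ is even or odd.

\begin{lemma}\label{L:eig}
The vectors $v_S$, for all $2^k$ selections $S$, form an orthonormal basis of
$\mathcal F$, and $Hv_S=\frac12e_1(S)\,v_S$.
\end{lemma}

\begin{proof}
The Hermitian operator $c(x)c(x)^*$ fixes $v_S$ if $x\in S$ and kills it
otherwise. This gives orthogonality. By (\ref{E:b}),
$b_{-j}b_{-j-1}^*=-b_j^*b_{j+1}=b_{j+1}b_j^*$. Together with (\ref{E:c}) this yields
\[
H=\frac12\sum_{m=-k}^{k-1}b_{m+1}b_m^*=\frac12\sum_{x\in\Omega_k}x\,c(x)c(x)^*,
\]
from which the eigenvalue is read off.
\end{proof}

\subsection{The weights}
The first part of the next proof is the overlap formula of Onishi and Yoshida
\cite{OY}.

\begin{proposition}\label{P:w}
If $S$ is even, then $\lvert\br0{v_S}\rvert^2=w(S)$. Consequently
$(v_S)_{S\in\mathcal S_k}$ is an orthonormal basis of $\mathcal F^+$.
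\end{proposition}

\begin{proof}
List the operators $c(x)$, $x\in S$, as $\beta_1,\ldots,\beta_k$, and let $M_{ij}$
be the coefficient of $a_j$ when $\beta_i$ is written in terms of the $a_j$ and
$a_j^*$. Put $\tilde v=\beta_k^*\cdots\beta_1^*v_S$ and
$\ket{\mathbf 1}=a_{k-1}^*\cdots a_0^*\ket0$. The operator $\beta_1\cdots\beta_k$
sends $\tilde v$ to $v_S$ and kills the orthogonal complement of $\tilde v$. Also,
a product of $k$ of the $a_j,a_j^*$ lowers the degree by $k$ only if all its
factors are annihilators. Therefore
\[
\br0{v_S}\br{\tilde v}{\mathbf 1}=\bra0\beta_1\cdots\beta_k\ket{\mathbf 1}=\det M .
\]
Let $\mathcal C$ be the composite of $\prod_j(a_j+a_j^*)$ with complex conjugation
in the monomial basis. It is antiunitary, and
$\mathcal C\beta\,\mathcal C^{-1}=(-1)^{k-1}\beta^*$ for every linear combination
$\beta$ of the $a_j,a_j^*$. So $\mathcal Cv_S$ is killed by all $\beta_i^*$ and is
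a unit multiple of $\tilde v$. Likewise $\mathcal C\ket0$ is a unit multiple of
$\ket{\mathbf 1}$. Hence $\lvert\br{\tilde v}{\mathbf1}\rvert=\lvert\br0{v_S}\rvert$
and $\lvert\br0{v_S}\rvert^2=\lvert\det M\rvert$.

By (\ref{E:c}), the row of $\sqrt{2k}\,M$ that belongs to $x$ is
\[
\Bigl(\frac{1-(-x)^k}{\sqrt2},\ -x,\ (-x)^2,\ \ldots,\ (-x)^{k-1}\Bigr).
\]
Splitting the first column gives two Vandermonde determinants, and so
\[
\lvert\det M\rvert=\frac{(2k)^{-k/2}}{\sqrt2}\,\Bigl\lvert1+\prod_{x\in S}x\Bigr\rvert
\prod_{\{x,y\}\subset S}\lvert x-y\rvert .
\]
For even $S$ this equals $w(S)$. In particular these $2^{k-1}$ vectors $v_S$ are
not odd, so they lie in $\mathcal F^+$, which has dimension $2^{k-1}$.
\end{proof}

\subsection{The eigenvectors}

\begin{proposition}\label{P:Q}
For $S\in\mathcal S_k$ and $\lambda\in\mathcal D_k$ we have
$\br{v_S}\lambda=2^{-\ell(\lambda)/2}\,\Q_\lambda(S)\,\br{v_S}0$.
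\end{proposition}

\begin{proof}
Put $\varphi(Y)=\bra{v_S}Y\ket0/\br{v_S}0$. Let $L'$ be the span of the $c(-x)$,
$x\in S$, and let $L''$ be the span of the $a_j$. Then $\bra{v_S}L'=0$ and
$L''\ket0=0$. Since $\det M\ne0$, the span of all $b_m$ is $L'\oplus L''$. For
$y_1,\ldots,y_{2h}$ in this span, replace $y_1$ by its component in $L''$ and
anticommute it to the right. By induction this gives Wick's formula
\begin{equation}\label{E:wick}
\varphi(y_1\cdots y_{2h})=\Pf\bigl[\varphi(y_iy_j)\bigr]_{i<j}.
\end{equation}

Fix $0\le s\le k-1$ and put $G(r)=\varphi(b_rb_s)$ and $\kappa=G(k)$. From
(\ref{E:b}) we get
\begin{equation}\label{E:init}
G(-k)=(-1)^{k-1}\kappa,\qquad G(r)=(-1)^s\delta_{r,-s}\quad(-k<r<0),\qquad
G(0)+\kappa=\delta_{s,0}.
\end{equation}
Moreover, by (\ref{E:c}),
\[
\sum_{j=0}^k(-1)^je_j\,b_{r-j}
=\frac1{\sqrt{2k}}\sum_{x\in\Omega_k}x^{r-k}\prod_{y\in S}(x-y)\;c(x)\ \in L' .
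\]
Hence $E(-t)\sum_{r\ge-k}G(r)t^r$ contains only negative powers of $t$. These are
determined by (\ref{E:init}). Using $e_k=1$, we find
\[
E(-t)\sum_{r\ge-k}G(r)t^r=(-1)^{k-1}\kappa\,t^{-k}E(-t)+\kappa
+\sum_{i=1}^s(-1)^ie_{s-i}\,t^{-i}.
\]
The squares of the elements of $S$ are all the $k$-th roots of $(-1)^{k-1}$, so
$E(t)E(-t)=1+(-1)^kt^{2k}$. Dividing by $E(-t)$, we obtain
\[
G(r)=\kappa\,e_r+\sum_{i=1}^s(-1)^ie_{s-i}e_{r+i}\qquad(0\le r\le k-1).
\]
For $r=0$ the right side is $\kappa+\delta_{s,0}-e_s$, so (\ref{E:init}) forces
$\kappa=e_s/2$. Thus $\varphi(b_rb_s)=\frac12\Q_{r,s}(S)$. Now apply
(\ref{E:wick}) to $b_{\lambda_1}\cdots b_{\lambda_\ell}$ if $\ell$ is even, and to
$\sqrt2\,b_{\lambda_1}\cdots b_{\lambda_\ell}b_0$ if $\ell$ is odd. In both cases
the result is $2^{-\ell/2}\Q_\lambda(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:eig} and Propositions~\ref{P:w} and~\ref{P:Q},
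\[
\bra\lambda H^N\ket\mu=2^{-(\ell(\lambda)+\ell(\mu))/2}\sum_{S\in\mathcal S_k}
w(S)\Bigl(\frac{e_1(S)}2\Bigr)^N\Q_\mu(S)\,\overline{\Q_\lambda(S)} .
\]
Lemma~\ref{L:H} turns this into (\ref{E:main}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Formula (\ref{E:gnk}) is the case $\lambda=\mu=\varnothing$, $d=n$. Consider the
even selection
\begin{equation}\label{E:S0}
S_0=\{x_1,\ldots,x_k\},\qquad x_a=e^{i\vartheta_a},\qquad
\vartheta_a=\frac{\pi(2a-k-1)}{2k}.
\end{equation}
It has $e_1(S_0)=1/\sin(\pi/2k)$, $\theta(S_0)=\theta_k$ and $k\,w(S_0)=\gamma_k$.
If a selection $S$ maximizes $\lvert e_1(S)\rvert$ among all selections, then
$\operatorname{Re}(\bar x\,e_1(S))\ge0$ for all $x\in S$, since otherwise replacing
$x$ by $-x$ would lengthen the sum. So $S$ is one of the $2k$ rotations of $S_0$.
Rotation by $e^{i\pi/k}$ changes the sign of the product, so exactly $k$ of them
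are even. They contribute $\gamma_k\theta_k^{\,n}$ to (\ref{E:gnk}), and every
other term has $\lvert\theta(S)\rvert<\theta_k$.
\end{proof}

\begin{example}
For $k=3$, the three even rotations of $S_0$ have $w=1/6$ and $\theta=2$, and the
remaining even selection has $\theta=0$. So $g_{n,3}=2^{n-1}$. For $k=4$ the values
of $\theta$ are $3\pm2\sqrt2$, the roots of $z^2-6z+1$. For $k=5$ the nonzero
values are $2$ and $11\pm5\sqrt5$, the roots of $z^3-24z^2+40z+8$. These are the
two recurrences proved in \cite{Sun}.
\end{example}

\section{Application to recurrences and asymptotics}\label{S:app}

\subsection{The minimal recurrence}

\begin{proof}[Proof of Theorem~\ref{T:rec}]
Collect equal values of $\theta(S)$ in (\ref{E:gnk}). For $n\ge1$ this writes
$g_{n,k}$ as a combination of distinct nonzero geometric sequences with strictly
positive coefficients, which proves the first assertion. Multiplication by a $k$-th
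root of unity permutes $\mathcal S_k$. So $k\cdot\ord(k)$ is the number of distinct
nonzero sums $e_1(S)$ with $S\in\mathcal S_k$.

Put $r=1$ if $k$ is a power of $2$, and write $m=k/r$. Let $U_r$ be the group of
$r$-th roots of unity, let $\zeta=e^{i\pi/k}$, and fix $x_0\in\Omega_k$. Then
$\Omega_k$ is the disjoint union of the sets $\pm x_0\zeta^jU_r$ for $0\le j<m$. A
selection is therefore given by subsets $I_0,\ldots,I_{m-1}$ of $U_r$, namely
\[
S=\bigcup_{j=0}^{m-1}x_0\zeta^j\bigl(I_j\cup-(U_r\setminus I_j)\bigr),\qquad
e_1(S)=x_0\sum_{j=0}^{m-1}\zeta^j\Bigl(2\sum_{y\in I_j}y-\sum_{y\in U_r}y\Bigr).
\]
The selection is even for exactly one of the two parities of
$\sum_j\lvert I_j\rvert$. Euler's function satisfies $\phi(2k)=m\phi(r)$, so
$1,\zeta,\ldots,\zeta^{m-1}$ is a basis of $\mathbb Q(\zeta)$ over
$\mathbb Q(U_r)$. Hence the values of $e_1$ on all selections correspond
bijectively to the $s_r^m$ tuples of subset sums.

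A tuple with a non-rigid entry comes from selections of both parities. Each of the
$t_r^m$ other tuples comes from one parity only. Complementing $I_0$ permutes these
tuples and reverses the parity, because $r$ is odd. So even selections give exactly
$s_r^m-\frac12t_r^m$ values.

If $r=1$, then $s_1=t_1=2$ and no value is $0$, which gives $\ord(k)=2^{k-1}/k$. If
$r>1$, then $\varnothing$ and $U_r$ both have sum $0$, so $0$ is one of the values.
This gives (\ref{E:ord}). If $r=p$ is prime, every rational linear relation among
the elements of $U_p$ has equal coefficients. So $\varnothing$ and $U_p$ are the
only two subsets with the same sum, and $s_p=2^p-1$, $t_p=2^p-2$.
\end{proof}

For two primes we use a theorem of Gioan \cite{Gioan}. Call two orientations of a
connected graph \emph{equivalent} if they are related by successive reversals of
directed cuts. Then the number of classes equals the number of connected spanning
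subgraphs. Moreover, for any chosen root, each class contains exactly one
orientation in which every vertex can be reached from the root.

\begin{proposition}\label{P:pq}
Let $O(X,Y)=\sum_{i,j\ge0}2^{ij}X^iY^j/(i!\,j!)$, and let $B(X,Y)$ be the part of
even total degree of $e^{-X}+e^{-Y}-1-1/O(X,Y)$. For distinct odd primes $p$ and
$q$,
\[
s_{pq}=p!\,q!\,[X^pY^q]\log O(X,Y),\qquad
t_{pq}=-\,p!\,q!\,[X^pY^q]\log\bigl(1-B(X,Y)\bigr).
\]
\end{proposition}

\begin{proof}
Encode $I\subseteq U_{pq}$ by an orientation of the complete bipartite graph whose
two sides are copies of $U_p$ and $U_q$: the edge between $\alpha\in U_p$ and
$\beta\in U_q$ points to $\beta$ if and only if $\alpha\beta\in I$. We have
$\mathbb Q(U_{pq})=\mathbb Q(U_p)\otimes\mathbb Q(U_q)$. So $I$ and $I'$ have the
same sum if and only if
$\mathbf 1_I(\alpha\beta)-\mathbf 1_{I'}(\alpha\beta)=f(\alpha)-f(\beta)$ for some
function $f$ on the vertices, which we may take to be integer valued. Such an $f$
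drops by $0$ or $1$ along each directed edge of $I$, and $I'$ arises by reversing
the edges where it drops. These edges form the disjoint directed cuts leaving the
sets $\{f\ge c\}$. Conversely, reversing a directed cut preserves the sum. Thus the
sums correspond to the equivalence classes, and Gioan's theorem with the
exponential formula gives $s_{pq}$.

Reversing a directed cut does not change the strong components. All degrees are
odd, so reversing the cut that leaves a vertex set $V$ changes $\lvert I\rvert$ by
$\lvert V\rvert$ modulo $2$. If all strong components have even size, the sum is
therefore rigid. If one has odd size, choose the root in it. In the representative
given by Gioan's theorem, the edges leaving this component form a directed cut, so
the sum is not rigid.

A strong component of even size meets both sides of the graph. So in a rigid class
any two components are adjacent, and each orientation in the class orders the
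components linearly. The representative for a fixed root is obtained by putting the
component of the root first. Hence rigid classes correspond to cyclic arrangements
of strong components of even size.

It remains to see that $B$ counts these components. Let $\Sigma(X,Y)$ be the
exponential generating function of strongly connected orientations with at least
two vertices. A nonempty set of source components is either a single such component
or a set of single vertices on one side. Inclusion--exclusion over these sets gives
$O\cdot(e^{-X}+e^{-Y}-1-\Sigma)=1$. So $B$ is the even part of $\Sigma$.
\end{proof}

\begin{example}
We have $s_{15}=14221$ and $t_{15}=6510$, so $\ord(15)=731$. For $k\le8$, distinct
even selections with nonzero sum have distinct sums. This first fails at $k=9$,
where $252$ such selections give $234$ sums, and $\ord(9)=26$ rather than $28$.
\end{example}

\subsection{Proof of Theorem~\ref{T:unif}}
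We compare every even selection with the selection $S_0$ of (\ref{E:S0}). For
$J\subseteq\{1,\ldots,k\}$ of even size, let $S_J$ arise from $S_0$ by negating
$x_a$ for all $a\in J$. Put $\tau_{ab}=\tan(\pi(a-b)/2k)$ and
$\kappa_a=\prod_{b\ne a}\lvert\tau_{ab}\rvert^{-1}$. Then
\[
W_J:=\frac{w(S_J)}{w(S_0)}=\prod_{a\in J,\ b\notin J}\lvert\tau_{ab}\rvert^{-1}
=\prod_{a\in J}\kappa_a\prod_{\substack{a<b\\a,b\in J}}\tau_{ab}^2 .
\]
The index $a$ is determined by its \emph{depth} $\delta_a=\min(a-1,k-a)$ and its
\emph{sign} $\varepsilon_a$, which is $+1$ if $\vartheta_a\ge0$ and $-1$ otherwise.
Indeed $\vartheta_a=\varepsilon_a\bigl(\frac\pi2-\frac\pi k(\delta_a+\frac12)\bigr)$.
Since $\cot\frac{\pi j}{2k}\cot\frac{\pi(k-j)}{2k}=1$, we have
\begin{equation}\label{E:kappa}
\kappa_a=\prod_{j=1}^{\delta_a}\cot^2\frac{\pi j}{2k}
\le\frac{k^{2\delta_a}}{\delta_a!^{\,2}} .
\end{equation}
Define
\[
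D(t)=\sum_{\lvert J\rvert\text{ even}}W_J\prod_{a\in J}e^{-tx_a},\qquad N=nk,\qquad
\rho=2N\sin\frac{\pi}{2k}.
\]

\subsubsection{An integral}
By (\ref{E:gnk}), $g_{n,k}=2^nN!\,[t^N]F(t)$, where
\[
F(t)=\sum_{S\in\mathcal S_k}w(S)e^{te_1(S)/2}=w(S_0)\,e^{te_1(S_0)/2}D(t).
\]
The function $F$ is invariant under $t\mapsto e^{2\pi i/k}t$. Cauchy's formula on
the circle of radius $\rho$ therefore gives
\begin{equation}\label{E:int}
\frac{g_{n,k}}{\gamma_k\theta_k^{\,n}}=\frac{N!\,e^N}{2\pi N^N}
\int_{-\pi/k}^{\pi/k}e^{N(e^{i\alpha}-1-i\alpha)}D(\rho e^{i\alpha})\,d\alpha .
\end{equation}

\subsubsection{A uniform bound}
Below, $n\ge2\pi^{-2}k\log k-Ck$, the width $k$ is large, and the constants $C_i$
depend only on $C$.

\begin{lemma}\label{L:dom}
For $t=\rho e^{i\alpha}$ with $\lvert\alpha\rvert\le\pi/k$,
\[
\sum_{\lvert J\rvert\text{ even}}W_J\prod_{a\in J}2^{\delta_a}
\bigl\lvert e^{-tx_a}\bigr\rvert\le C_1 .
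\]
\end{lemma}

\begin{proof}
Schur's Pfaffian identity
$\Pf\bigl[\frac{x_a-x_b}{x_a+x_b}\bigr]=\prod_{a<b}\frac{x_a-x_b}{x_a+x_b}$ shows
that the principal minor of $[\tau_{ab}]$ on a set $J$ of even size is
$\prod_{a<b}\tau_{ab}^2$. The principal minors of odd size vanish. Put
$y_a(\rho)=2^{\delta_a}\kappa_ae^{-\rho\cos(\vartheta_a+\alpha)}$. The sum in the
lemma is then $\det(1+A)$ for the real skew-symmetric matrix
$A=[\sqrt{y_ay_b}\,\tau_{ab}]$. The eigenvalues of $A$ are purely imaginary and
come in conjugate pairs, so
\[
\log\det(1+A)\le\sum_{a<b}y_a(\rho)\,y_b(\rho)\,\tau_{ab}^2 .
\]
For $a\ne b$ we have $\lvert\vartheta_a+\vartheta_b\rvert/2\le\pi/2-\pi/k$, whence
\[
\cos(\vartheta_a+\alpha)+\cos(\vartheta_b+\alpha)
=2\cos\Bigl(\frac{\vartheta_a+\vartheta_b}2+\alpha\Bigr)
\cos\frac{\vartheta_a-\vartheta_b}2\ge0 .
\]
So each term can only increase when $\rho$ decreases. We replace $\rho$ by
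$\rho_0=\frac k\pi(2\log k-C_2)$, with $C_2>0$ chosen so that $\rho_0\le\rho$.

Write $\alpha=\pi\psi/k$ with $\lvert\psi\rvert\le1$. For an index $a$ of depth
$\delta$ and sign $\varepsilon$ we have $\cos(\vartheta_a+\alpha)=\sin z$, where
$z=\frac\pi k(\delta+\frac12-\varepsilon\psi)$. We claim that
\begin{equation}\label{E:y}
y_a(\rho_0)\le C_3\,2^{-\delta}\,k^{-1+2\varepsilon\psi}.
\end{equation}
If $\delta\le\sqrt k$, then $\rho_0\sin z=\rho_0z+O(1)$. By (\ref{E:kappa}),
$y_a(\rho_0)=O\bigl((2e^{C_2})^\delta\,\delta!^{-2}\,k^{-1+2\varepsilon\psi}\bigr)$,
which implies (\ref{E:y}). If $\delta>\sqrt k$, then $0<z\le\pi/2+\pi/k$, so
$\sin z\ge0.6\,z$. Also $\delta!^2\ge k^\delta e^{-2\delta}$. Hence
\[
y_a(\rho_0)\le\bigl(2e^{2+C_2}k^{-0.2}\bigr)^{\delta}k^{0.6}\le2^{-\delta}k^{-3},
\]
and (\ref{E:y}) holds again.

If $a$ and $b$ have opposite signs, then $\tau_{ab}^2\le k^2$, and (\ref{E:y})
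bounds their term by $C_3^2\,2^{-\delta_a-\delta_b}$. If they have the same sign,
then $\tau_{ab}^2\le4(\delta_a-\delta_b)^2/k^2$. Since
$k^{-4+4\varepsilon\psi}\le1$, their term is at most
$4C_3^2(\delta_a-\delta_b)^2\,2^{-\delta_a-\delta_b}$. Both bounds are summable
over all depths.
\end{proof}

\subsubsection{The limit}
Put $L=2k/\pi$, $u=\pi^2n/k$ and $\xi=L^2e^{-u}$. Our assumption on $n$ says that
$u\ge2\log L-O(1)$, so $\xi$ is bounded. It suffices to prove (\ref{E:unif}) along
sequences of pairs $(n,k)$ with $k\to\infty$ and $\xi\to\xi_0\in[0,\infty)$.

\begin{lemma}\label{L:lim}
Along such a sequence, $D(\rho e^{is/\sqrt N})\to e^{\xi_0}$ for every fixed real
$s$.
\end{lemma}

\begin{proof}
Put $\alpha=s/\sqrt N=\pi s/(k\sqrt u)$ and $t=\rho e^{i\alpha}$. Eventually
$\lvert\alpha\rvert\le\pi/k$. By Lemma~\ref{L:dom}, the sets $J$ that contain an
index of depth greater than $R$ contribute at most $C_12^{-R}$ in total. So we may
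take the limit term by term.

Fix the sets $P$ and $Q$ of depths of the indices of $J$ with sign $+1$ and $-1$,
respectively. Let $m=\lvert P\rvert-\lvert Q\rvert$ and
$h=\sum_{a\in J}(\delta_a+\frac12)$. As $k\to\infty$ we have
$\kappa_a\sim L^{2\delta_a}/\delta_a!^2$. Furthermore
$\lvert\tau_{ab}\rvert\sim\lvert\delta_a-\delta_b\rvert/L$ for equal signs, and
$\lvert\tau_{ab}\rvert\sim L/(\delta_a+\delta_b+1)$ for opposite signs. Thus
$W_J\sim L^{2h-m^2}A(P,Q)^2$, where
\[
A(P,Q)=\frac{\prod_{p>p'}(p-p')\prod_{q>q'}(q-q')}
{\prod_pp!\;\prod_qq!\;\prod_{p,q}(p+q+1)}\qquad(p,p'\in P,\ q,q'\in Q).
\]
In addition,
\[
\sum_{a\in J}x_a=im+\frac{\pi h}k+O(k^{-2}),\qquad
\rho=\frac{ku}\pi\bigl(1+O(k^{-2})\bigr).
\]

If $m\ne0$, then $\operatorname{Re}\bigl(t\sum_Jx_a\bigr)=uh(1+o(1))$, because
$\rho\sin\alpha=O(\sqrt u)$. The term of $J$ is then $O(L^{-m^2+o(1)})$ and tends
to $0$.

If $m=0$ and $J\ne\varnothing$, then $t\sum_Jx_a=uh(1+O(1/k))$, and the term tends
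to $\xi_0^hA(P,Q)^2$. For $\xi_0>0$ this holds because $u=O(\log k)$. For
$\xi_0=0$ it holds because the term is $O(\xi^{h/2})$.

The pairs $(P,Q)$ with $m=0$ are the Frobenius coordinates of the partitions $\nu$,
with $\lvert\nu\rvert=h$. The hook length formula in these coordinates reads
$A(P,Q)=f^\nu/h!$, where $f^\nu$ is the number of standard Young tableaux of shape
$\nu$. Since $\sum_{\nu\vdash h}(f^\nu)^2=h!$, the limit of $D$ is
$\sum_{h\ge0}\xi_0^h/h!=e^{\xi_0}$.
\end{proof}

Now substitute $\alpha=s/\sqrt N$ in (\ref{E:int}). The range
$\lvert s\rvert\le\pi\sqrt{n/k}$ exhausts the real line. The exponential factor
tends to $e^{-s^2/2}$ and has modulus at most $e^{-2s^2/\pi^2}$, and
$\lvert D\rvert\le C_1$ by Lemma~\ref{L:dom}. Stirling's formula,
Lemma~\ref{L:lim} and dominated convergence show that (\ref{E:int}) tends to
$e^{\xi_0}$. This proves Theorem~\ref{T:unif}. \qed

\subsection{Proof of Theorem~\ref{T:Prec}}
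We use the following result on multiple binomial sums \cite{BLS}. Sum a product of
binomial coefficients, whose arguments are integer affine forms in
$(k,\mathbf m)$, over the integer points $\mathbf m$ for which $(k,\mathbf m)$ lies
in a fixed rational polyhedron. If the sum is finite for each $k$, then it is
P-recursive in $k$.

Fix $n$. By Lemma~\ref{L:walk}, $g_{n,k}$ counts closed walks at $\varnothing$ with
$n$ entries and $n$ exits. There are at most $\binom{2n}n$ possible orders for
these $2n$ steps, and we fix one. Between two consecutive such steps the walk makes
only hops. It passes from some $\alpha\in\mathcal D_k$ to some
$\beta\in\mathcal D_k$ of the same length $\ell\le n$, and $\ell$ is determined by
the chosen order. These sequences of hops are the standard Young tableaux of the
ordinary skew shape $(\beta_i-\ell+i)_i/(\alpha_i-\ell+i)_i$. By Aitken's formula
\cite[Corollary~7.16.3]{EC2} their number is
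\[
\sum_{\sigma\in\mathfrak S_\ell}\operatorname{sgn}(\sigma)
\binom{\lvert\beta\rvert-\lvert\alpha\rvert}
{\beta_1-\alpha_{\sigma(1)},\ldots,\beta_\ell-\alpha_{\sigma(\ell)}},
\]
where a multinomial coefficient with a negative lower entry is $0$.

We multiply these numbers over the $2n-1$ stretches of hops and sum over the
partitions at the ends of the stretches. The conditions on these partitions say
that their parts decrease strictly and lie in $[1,k-1]$, and that consecutive
stretches are joined by the prescribed entry or exit. Together with the
nonnegativity of the lower entries, they define a rational polyhedron in $k$ and a
bounded number of parts. Every multinomial coefficient is a product of binomial
coefficients. So $g_{n,k}$ is a signed sum, with a number of terms independent of
$k$, of sequences of the kind described above. It is therefore P-recursive. \qed

\end{document}
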